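\documentclass{amsart}
\usepackage{amssymb,amsbsy,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ol}{\overline}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tF}{\tilde{F}}

\begin{document}
\title{Critical double bases without lexicographic order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary sequence $(i_k)$ is a unique expansion in the bases $q_0,q_1>1$ if no other sequence gives the same value to $\sum_{k\ge1} i_k/(q_{i_1}\cdots q_{i_k})$.
Komornik, Steiner and Zou found formulas for the thresholds $q_1=\cG(q_0)$ and $q_1=\cK(q_0)$ at which the set of unique expansions becomes non-trivial and uncountable.
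We give a short self-contained proof of these formulas.
Invariant intervals of pairs of affine contractions take the place of quasi-greedy expansions and lexicographic subshifts, and a termwise comparison of series takes the place of a Jacobian estimate.
We also recover the known properties of the two curves, and we prove the conjecture of these authors that the set of unique expansions at $q_1=\cK(q_0)$ is countably infinite for all $q_0$ outside a set of Hausdorff dimension zero.
\end{abstract}

\maketitle

\section{Introduction}
Expansions of the form
\[
x=\sum_{k=1}^\infty \frac{i_k}{q^k},\qquad (i_k)\in\{0,1\}^\infty,\quad 1<q<2,
\]
go back to R\'enyi~\cite{Ren1957}, and since Parry~\cite{Par1960} they have mostly been studied by comparing digit sequences lexicographically.
The number of \emph{unique} expansions changes at two bases: it becomes infinite beyond the golden ratio, and uncountable at the Komornik--Loreti constant \cite{KomLor1998,GleSid2001}.
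For three-letter alphabets, analogous thresholds are described by Sturmian words \cite{KomLaiPed2011,BakSte2017} and by Steiner's Thue--Morse--Sturmian words~\cite{Ste2020}.

In \emph{double base} expansions \cite{Neu2021,Li2021,KomLuZou2022}, the digits $0$ and $1$ have their own bases $q_0$ and~$q_1$, and the thresholds become curves $q_1=\cG(q_0)$ and $q_1=\cK(q_0)$.
The main theorem of Komornik, Steiner and Zou~\cite{KSZ}, which is Theorem~\ref{t:main} below, determines both curves.
Their proof has three layers.
Quasi-greedy and quasi-lazy expansions turn the problem into one about subshifts avoiding a lexicographic interval.
These subshifts are then classified, refining \cite{LabMor2006,GleSid2015}, by coding every binary sequence with a sequence of substitutions.
Finally, the result is carried back to the bases, which requires that certain implicit curves cross only once; this is shown by estimating a Jacobian with the help of mechanical words.
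We know of no other proof.
Hu, Alcaraz Barrera and Zou~\cite{HuAlcZou} extend the Jacobian argument to more general sequences, and Lu, Steiner and Zou~\cite{LuSteZou} build on~\cite{KSZ} to compute the dimension of the univoque set above~$\cK$.

In this paper we prove the theorem without leaving the real line.
A substitution determines two affine contractions, and we compare the interval between their fixed points with the interval of numbers whose first digit is ambiguous.
This gives upper and lower bounds for $\cG$ and $\cK$ that hold for every~$q_0$, and the formulas record where two bounds coincide.
No lexicographic criterion or classification of subshifts is needed.
The curves cross only once because, between two pairs of bases, all terms of one of the two defining series move in the same direction.
The proof of the main theorem uses no derivatives and quotes no earlier result.
We then deduce the other two theorems of~\cite{KSZ} on $\cG$ and~$\cK$, and a conjecture stated there.
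The symbolic results \cite[Theorems~2.5 and~2.6]{KSZ} are neither used nor reproved.

Several ideas are borrowed.
The three substitutions and the plan of matching upper and lower bounds come from \cite{Ste2020,KSZ}.
Our Lemmas~\ref{l:up} and~\ref{l:down} are real-valued counterparts of \cite[Lemmas~3.5 and~3.6]{KSZ}, and the descent in Section~\ref{s:proof} follows the tree behind \cite[Lemma~3.7]{KSZ}.
The frequency inequality of Lemma~\ref{l:steer} occurs, with a different proof, inside the Jacobian estimate of \cite[Lemma~4.4]{KSZ}.
Passing to an interval between two periodic points is familiar from the renormalization of Lorenz maps \cite{GleSpa1993,CuiDin}.

\section{Statement of the main results}
Give $\Sigma:=\{0,1\}^\infty$ the product topology, and write $\ol{w}$ for $www\cdots$.
For $q_0,q_1>1$, put
\[
\pi_{q_0,q_1}(i_1i_2\cdots):=\sum_{k=1}^\infty\frac{i_k}{q_{i_1}\cdots q_{i_k}},\qquad
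\tilde\pi_{q_0,q_1}(i_1i_2\cdots):=\sum_{k=1}^\infty\frac{1-i_k}{q_{i_1}\cdots q_{i_k}}.
\]
We call $\pi_{q_0,q_1}(\bu)$ the \emph{value} of~$\bu$, and $\bu$ an \emph{expansion} of this number.
Let $U_{q_0,q_1}$ be the set of sequences that share their value with no other sequence.
It is \emph{trivial} if it equals $\{\ol0,\ol1\}$.
Its \emph{entropy} is the exponential growth rate of the number of words of length $N$ that occur in its elements.
The two thresholds are
\begin{align*}
\cG(q_0)&:=\inf\{q_1>1: U_{q_0,q_1}\text{ is not trivial}\},\\
\cK(q_0)&:=\inf\{q_1>1: U_{q_0,q_1}\text{ is uncountable}\}.
\end{align*}
Apart from Theorem~\ref{t:crit}~(iv), the next three theorems are due to Komornik, Steiner and Zou, and they carry the same numbers in~\cite{KSZ}.

\begin{theorem}\label{t:prop}
Write $D:=(q_0-1)(q_1-1)$.
\begin{enumerate}[\upshape(i)]
\item $\cG$ and $\cK$ are continuous, strictly decreasing involutions of $(1,\infty)$. In particular, they are differentiable almost everywhere.
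\item If $q_1=\cG(q_0)$, then $\frac1{q_i+1}\le D\le\frac12$ for $i=0,1$. If $q_1=\cK(q_0)$, then $\frac12\le D<\frac{q_i}{q_i+1}$ for $i=0,1$.
\item On either curve, $D=\frac12$ exactly when $\cG(q_0)=\cK(q_0)$. On the curve $q_1=\cG(q_0)$, $D=\frac1{q_i+1}$ exactly when $q_i^k=q_i+1$ for an integer $k\ge2$.
\item $\cG$ and $\cK$ agree only on a set of Hausdorff dimension zero.
\item If $q_1>\cG(q_0)$, then $U_{q_0,q_1}$ is infinite.
\item If $q_1>\cK(q_0)$, then the entropy of $U_{q_0,q_1}$ and the Hausdorff dimension of its set of values are positive.
\end{enumerate}
\end{theorem}

For $\bu\in0\Sigma$ and $\bv\in1\Sigma$, let $g_\bu(q_0)$ and $\tg_\bv(q_0)$ be the solutions $q_1>1$ of
\[
q_1\,\pi_{q_0,q_1}(\bu)=1\qquad\text{and}\qquad q_0\,\tilde\pi_{q_0,q_1}(\bv)=1
\]
respectively.
There is at most one solution (Lemma~\ref{l:g}), and we use the value~$1$ if there is none.
When $g_\bu-\tg_\bv$ has exactly one zero in $(1,\infty)$, it is called $\mu_{\bu,\bv}$.

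Let $S:=\{L,M,R\}$ consist of the substitutions
\[
L:0\mapsto0,\ 1\mapsto10,\qquad M:0\mapsto01,\ 1\mapsto10,\qquad R:0\mapsto01,\ 1\mapsto1.
\]
A star denotes the set of finite products, including the identity.
For $\sigma\in S^*$, the word $\sigma(01)$ starts with $01$ and $\sigma(10)$ starts with~$10$.
In particular, $\sigma(i)$ starts with~$i$, and $\sigma$ is injective on~$\Sigma$.
A sequence $\bsigma=(\sigma_n)\in S^\infty$ is \emph{primitive} if it ends neither with $\ol L$ nor with~$\ol R$.
In that case, with $\sigma_{[n]}:=\sigma_1\cdots\sigma_n$, the lengths of $\sigma_{[n]}(0)$ and $\sigma_{[n]}(1)$ tend to infinity.
Hence $\sigma_{[n]}(i\bu)$ converges, uniformly in~$\bu$, to a \emph{limit word} $\bsigma(\ol i)$.
The two limit words lie in $\sigma_{[n]}(01\Sigma)$ and $\sigma_{[n]}(10\Sigma)$ for every~$n$, so they contain both letters infinitely often.

\begin{theorem}[Main theorem]\label{t:main}
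All the numbers $\mu$ below exist, and
\begin{equation}\label{e:G}
\cG(q_0)=\begin{cases}
g_{\sigma(\ol0)}(q_0)&\text{if }q_0\in[\mu_{\sigma(\ol0),\sigma(1\ol0)},\mu_{\sigma(\ol0),\sigma(\ol1)}],\ \sigma\in\{L,R\}^*M,\\
\tg_{\sigma(\ol1)}(q_0)&\text{if }q_0\in[\mu_{\sigma(\ol0),\sigma(\ol1)},\mu_{\sigma(0\ol1),\sigma(\ol1)}],\ \sigma\in\{L,R\}^*M,\\
g_{\bsigma(\ol0)}(q_0)&\text{if }q_0=\mu_{\bsigma(\ol0),\bsigma(\ol1)},\ \bsigma\in\{L,R\}^\infty\text{ primitive},
\end{cases}
\end{equation}
\begin{equation}\label{e:K}
\cK(q_0)=\begin{cases}
\tg_{\sigma(1\ol0)}(q_0)&\text{if }q_0\in[\mu_{\sigma(\ol0),\sigma(1\ol0)},\mu_{\sigma(01\ol0),\sigma(1\ol0)}],\ \sigma\in S^*M,\\
g_{\sigma(0\ol1)}(q_0)&\text{if }q_0\in[\mu_{\sigma(0\ol1),\sigma(10\ol1)},\mu_{\sigma(0\ol1),\sigma(\ol1)}],\ \sigma\in S^*M,\\
g_{\bsigma(\ol0)}(q_0)&\text{if }q_0=\mu_{\bsigma(\ol0),\bsigma(\ol1)},\ \bsigma\in S^\infty\text{ primitive}.
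\end{cases}
\end{equation}
In each formula, the cases cover all $q_0>1$, and the value given exceeds~$1$.
\end{theorem}

Let $P$ be the set of all $\mu_{\bsigma(\ol0),\bsigma(\ol1)}$ with primitive $\bsigma\in S^\infty$, and $P_0$ the subset given by $\bsigma\in\{L,R\}^\infty$.
Let $E$ be the countable set of all $\mu_{\sigma(\ol0),\sigma(1\ol0)}$ and $\mu_{\sigma(0\ol1),\sigma(\ol1)}$ with $\sigma\in\{L,R\}^*M$.

\begin{theorem}\label{t:crit}\mbox{}
\begin{enumerate}[\upshape(i)]
\item $\cG(q_0)=\cK(q_0)$ exactly when $q_0\in E\cup P_0$.
\item $U_{q_0,\cG(q_0)}$ is non-trivial exactly when $q_0\in P_0$.
\item $U_{q_0,\cK(q_0)}$ is trivial for $q_0\in E$, uncountable of entropy zero for $q_0\in P$, and countably infinite for all other~$q_0$.
\item $P$ has Hausdorff dimension zero.
\end{enumerate}
\end{theorem}

In~\cite{KSZ}, statement (iv) is proved for $P_0$ and conjectured for~$P$.
Allaart and Kong \cite[Theorem~3.2]{AllKon} have an analogous result for $\beta$-transformations with a hole at~$0$.

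We obtain the main theorem from the following bounds.

\begin{theorem}\label{t:bounds}
On all of $(1,\infty)$, we have, for $\sigma\in\{L,R\}^*M$,
\begin{align}
\min\{g_{\sigma(\ol0)},\tg_{\sigma(1\ol0)}\}&\le\cG\le\max\{g_{\sigma(\ol0)},\tg_{\sigma(\ol1)}\},\label{e:G1}\\
\min\{g_{\sigma(0\ol1)},\tg_{\sigma(\ol1)}\}&\le\cG\le\max\{g_{\sigma(\ol0)},\tg_{\sigma(\ol1)}\},\label{e:G2}
\end{align}
and, for $\sigma\in S^*M$,
\begin{align}
\min\{g_{\sigma(01\ol0)},\tg_{\sigma(1\ol0)}\}&\le\cK\le\max\{g_{\sigma(\ol0)},\tg_{\sigma(1\ol0)}\},\label{e:K1}\\
\min\{g_{\sigma(0\ol1)},\tg_{\sigma(10\ol1)}\}&\le\cK\le\max\{g_{\sigma(0\ol1)},\tg_{\sigma(\ol1)}\}.\label{e:K2}
\end{align}
The set $U_{q_0,q_1}$ is still trivial (resp.\ countable) when $q_1>1$ equals a lower bound for $\cG(q_0)$ (resp.\ $\cK(q_0)$).
When $q_1$ exceeds an upper bound for $\cK(q_0)$, it contains $\sigma'(\Sigma)$ for some $\sigma'\in S^*$.
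\end{theorem}

Section~\ref{s:int} proves these bounds, and Section~\ref{s:mu} treats the numbers~$\mu$.
The proof of Theorem~\ref{t:main} is completed at the start of Section~\ref{s:proof}, and the rest of that section derives Theorems~\ref{t:prop} and~\ref{t:crit}.

\section{Invariant intervals}\label{s:int}
We drop the indices $q_0,q_1$ from $\pi$, $\tilde\pi$ and~$U$.
For a word $w=i_1\cdots i_n$, put $q_w:=q_{i_1}\cdots q_{i_n}$ and $\phi_w:=\phi_{i_1}\circ\cdots\circ\phi_{i_n}$, where $\phi_i(x):=(x+i)/q_i$.
Then $\pi(w\bu)=\phi_w(\pi(\bu))$, and all values lie in $I:=[0,\frac1{q_1-1}]$.
The \emph{hole} is
\[
H:=\phi_0(I)\cap\phi_1(I)=[a,b],\qquad a:=\frac1{q_1},\quad b:=\frac1{q_0(q_1-1)};
\]
it is empty if $a>b$.
A \emph{tail} of $i_1i_2\cdots$ is a sequence $i_ni_{n+1}\cdots$ with $n\ge1$, and it is an \emph{$i$-tail} if $i_n=i$.

Two different expansions of a number have their value in $H$ once their common prefix is removed.
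Conversely, if $H\ne\emptyset$, then $I=\phi_0(I)\cup\phi_1(I)$.
Every point of $I$ then has an expansion, and every point of $H$ has one starting with $0$ and one starting with~$1$.
Thus $\bu\in U$ if and only if no tail of $\bu$ has its value in~$H$, that is,
\begin{equation}\label{e:U}
\bu\in U\iff\text{all its $0$-tails have value $<a$ and all its $1$-tails have value $>b$.}
\end{equation}

The series $\sum_k(q_{i_k}-1)/(q_{i_1}\cdots q_{i_k})$ telescopes, so
\begin{equation}\label{e:tel}
(q_0-1)\,\tilde\pi+(q_1-1)\,\pi=1.
\end{equation}
Exchanging the two letters and the two bases therefore changes all values by a decreasing affine map.
This \emph{symmetry} takes $U_{q_0,q_1}$ to $U_{q_1,q_0}$, swaps the roles of $a,b$ and of $L,R$, and preserves~$M$.

For $\bu\in0\Sigma$ and $\bv\in1\Sigma$, with $\sqsubset$ meaning ``is a prefix of'', put
\[
F_\bu(q_0,q_1):=q_1\pi(\bu)=\sum_{p1\sqsubset\bu}\frac1{q_p},\qquad
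\tF_\bv(q_0,q_1):=q_0\tilde\pi(\bv)=\sum_{p0\sqsubset\bv}\frac1{q_p}.
\]

\begin{lemma}\label{l:g}
The numbers $g_\bu(q_0)$ and $\tg_\bv(q_0)$ are well defined and depend continuously on $(\bu,q_0)$ and $(\bv,q_0)$.
For all $q_0,q_1>1$,
\begin{align*}
\operatorname{sgn}(g_\bu(q_0)-q_1)&=\operatorname{sgn}(F_\bu-1)=\operatorname{sgn}(\pi(\bu)-a),\\
\operatorname{sgn}(\tg_\bv(q_0)-q_1)&=\operatorname{sgn}(\tF_\bv-1)=\operatorname{sgn}(b-\pi(\bv)).
\end{align*}
\end{lemma}

\begin{proof}
As a function of~$q_1$, each series is constant or strictly decreasing, and its limit at infinity is at most $1/q_0<1$.
Both are continuous in all their variables.
So they take the value $1$ at most once, and the left equalities hold.
These show that the sets $\{g<c\}$ and $\{g>c\}$ are open for each $c>1$.
As $g\ge1$, the map $g$ is continuous, and likewise~$\tg$.
The right equalities follow from $a=1/q_1$ and~\eqref{e:tel}.
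\end{proof}

For $\sigma\in S^*$, write $\pi\sigma$ for $\pi\circ\sigma$ and set $I_\sigma:=[\pi\sigma(\ol0),\pi\sigma(\ol1)]$.

\begin{lemma}\label{l:order}
For $\sigma\in S^*$, $\tau\in S$ and $\bu\in\Sigma$, we have $I_{\sigma M}\subseteq I_{\sigma\tau}$ and
\begin{equation}\label{e:order}
\pi\sigma(\ol0)\le\pi\sigma(0\bu)\le\pi\sigma(\bu)\le\pi\sigma(1\bu)\le\pi\sigma(\ol1).
\end{equation}
These inequalities persist when the same word is prefixed to all five arguments.
\end{lemma}

\begin{proof}
The increasing contraction $\phi_{\sigma(i)}$ moves each point towards its fixed point $\pi\sigma(\ol i)$ without passing it.
So the closed interval between the two fixed points is invariant under both maps and contains $\pi\sigma(\Sigma)$, and \eqref{e:order} follows from $\pi\sigma(\ol0)\le\pi\sigma(\ol1)$.
This inequality holds for the identity.
If it holds for~$\sigma$, then \eqref{e:order} gives
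\[
\pi\sigma(\ol0)\le\pi\sigma(\ol{01})\le\pi\sigma(\ol{10})\le\pi\sigma(\ol1).
\]
Since $\tau(\ol0)\in\{\ol0,\ol{01}\}$ and $\tau(\ol1)\in\{\ol{10},\ol1\}$, it also holds for $\sigma\tau$, and $I_{\sigma M}\subseteq I_{\sigma\tau}$.
The last claim is true because every $\phi_w$ is increasing.
\end{proof}

The next lemma reduces the test \eqref{e:U} for $\sigma(\bv)$ to tails made of whole blocks.

\begin{lemma}\label{l:up}
Let $\sigma\in S^*$ and $\bv\in0\Sigma$.
For each $0$-tail $\bs$ of $\sigma(\bv)$, there is a $0$-tail $\bt$ of $\bv$ with $\pi(\bs)\le\pi\sigma(\bt)$.
The same holds for $\bv\in1\Sigma$ and $1$-tails, with the inequality reversed.
\end{lemma}

\begin{proof}
This is clear for the identity, so let $\sigma=\rho\tau$ with $\tau\in S$.
By induction, $\pi(\bs)\le\pi\rho(\bs')$ for a $0$-tail $\bs'$ of $\tau(\bv)$.
If $\bs'=\tau(\bt)$ for a tail $\bt$ of~$\bv$, we are done.
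Otherwise $\bs'$ starts inside a block $\tau(1)=10$.
As $\bv$ starts with~$0$, it then has a tail $\bt=01^k\bu$ with $k\ge1$ and $\bs'=0\tau(\bu)$.
Since $\tau(0)\in\{0,01\}$, Lemma~\ref{l:order} for $\rho$ and for $\sigma$ gives
\[
\pi\rho(0\tau(\bu))\le\pi\rho(\tau(0)\tau(\bu))=\pi\sigma(0\bu)\le\pi\sigma(01^k\bu).
\]
The second statement follows by symmetry.
\end{proof}

Any $\sigma(\bv)$ is a tail of both $\sigma(0\bv)$ and $\sigma(1\bv)$.
Hence the tails $\bs$ of elements of $\sigma(\Sigma)$ satisfy
\begin{equation}\label{e:gap}
\pi(\bs)\le\pi\sigma(0\ol1)\ \text{ if }\bs\in0\Sigma,\qquad \pi(\bs)\ge\pi\sigma(1\ol0)\ \text{ if }\bs\in1\Sigma.
\end{equation}
Call $\sigma$ \emph{forced} if these two bounds lie in~$H$, that is, if $\pi\sigma(0\ol1)\ge a$ and $\pi\sigma(1\ol0)\le b$.
By Lemma~\ref{l:order}, it is enough that $\pi\sigma(0\bu)\ge a$ and $\pi\sigma(1\bv)\le b$ for some $\bu,\bv$.
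In particular, if $\rho\tau$ is forced, then so is~$\rho$.

\begin{lemma}\label{l:down}
Let $\sigma=\rho\tau$ be forced, with $\rho\in S^*$ and $\tau\in S$.
If $\rho(\bv)\in U$ and $\bv$ is not constant, then $\bv=i^k\tau(\bv')$ for a letter~$i$, some $k\ge0$ and some $\bv'\in\Sigma$.
If $\tau\ne M$, then $\bv'$ is not constant.
\end{lemma}

\begin{proof}
As $H\ne\emptyset$, all points of $I$ have expansions.
So an element of $U$ with value $\phi_w(x)$, $x\in I$, must be $w\bt$, where $\bt\in U$ has value~$x$.
We use this remark twice.

Write $\bv=v_1v_2\cdots$, $x_n:=\pi\rho(v_nv_{n+1}\cdots)$ and $I_{\rho M}=[\alpha,\beta]$.
The map $\phi_{\rho(0)}$ takes $[\pi\rho(\ol0),\beta)$ onto $[\pi\rho(\ol0),\alpha)$.
By the remark, $x_n<\alpha$ therefore implies $v_n=0$ and $x_{n+1}<\beta$.
Likewise, $x_n>\beta$ implies $v_n=1$ and $x_{n+1}>\alpha$.
Thus $x_n$ cannot jump over $[\alpha,\beta]$, and $v_n$ does not change before $x_n$ enters this interval.
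Since $\bv$ is not constant, there is $k\ge0$ with $v_1=\dots=v_k$ and $x_{k+1}\in I_{\rho M}\subseteq I_\sigma$.

Since $\sigma$ is forced, $I_\sigma\setminus H$ is covered by
\[
\phi_{\sigma(0)}(I_\sigma)=[\pi\sigma(\ol0),\pi\sigma(0\ol1)]\quad\text{and}\quad\phi_{\sigma(1)}(I_\sigma)=[\pi\sigma(1\ol0),\pi\sigma(\ol1)].
\]
By the remark, an element of $U$ with value in $I_\sigma$ consists of $\sigma(0)$ or $\sigma(1)$ followed by another such element.
Iterating gives $\rho(v_{k+1}v_{k+2}\cdots)=\sigma(\bv')$ for some~$\bv'$, hence $\bv=i^k\tau(\bv')$.

If $\tau\in\{L,R\}$ and $\bv'$ were constant, then the non-constant sequence $\bv$ would end with $\tau(0\ol1)$ or $\tau(1\ol0)$.
This is impossible, because the values of $\sigma(0\ol1)$ and $\sigma(1\ol0)$ lie in~$H$.
\end{proof}

Direct substitution shows that $L$ fixes $01\ol0$ and $1\ol0$, that $R$ fixes $10\ol1$ and $0\ol1$, and that
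\begin{equation}\label{e:id}
\begin{aligned}
L(0\ol1)&=M(\ol0),&L(10\ol1)&=M(1\ol0),&L^n(0\ol1)&\to01\ol0,&L^n(10\ol1)&\to1\ol0,\\
R(1\ol0)&=M(\ol1),&R(01\ol0)&=M(0\ol1),&R^n(1\ol0)&\to10\ol1,&R^n(01\ol0)&\to0\ol1.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:bounds}]
Lemma~\ref{l:g} turns each comparison of $q_1$ with a bound into comparisons of two values with $a$ and~$b$.
In that form, \eqref{e:G2} and \eqref{e:K2} are symmetric to \eqref{e:G1} and \eqref{e:K1}, so we only treat the latter.
Write $\sigma=\rho M$.

\emph{Upper bound for $\cG$.}
Let $\pi\sigma(\ol0)<a$ and $\pi\sigma(\ol1)>b$.
The sequences $\sigma(\ol0)=\rho(\ol{01})$ and $\sigma(\ol1)=\rho(\ol{10})$ have the same tails.
Lemma~\ref{l:up} for~$\rho$, applied to $\ol{01}$ and to $\ol{10}$, shows that they satisfy~\eqref{e:U}.
So $U$ is not trivial.

\emph{Upper bound for $\cK$.}
Let $\pi\sigma(\ol0)<a$ and $\pi\sigma(1\ol0)>b$.
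By \eqref{e:id}, $\sigma':=\rho LR^n$ satisfies $\pi\sigma'(0\ol1)<a$ and $\pi\sigma'(1\ol0)>b$ for large~$n$.
By \eqref{e:gap}, $U$ contains the uncountable set $\sigma'(\Sigma)$.

\emph{Lower bound for $\cG$.}
Let $\rho\in\{L,R\}^*$, $\pi\sigma(\ol0)\ge a$ and $\pi\sigma(1\ol0)\le b$.
Then $\sigma$ is forced.
Applying Lemma~\ref{l:down} to its factors in turn, we see that a non-constant element of $U$ has a tail in $\sigma(\Sigma)$.
Since $\sigma(\ol0)$ is a tail of $\sigma(\ol1)$, it even has a tail $\sigma(0\bt)$.
But $\pi\sigma(0\bt)\ge\pi\sigma(\ol0)\ge a$, contrary to~\eqref{e:U}.
So $U$ is trivial.

\emph{Lower bound for $\cK$.}
Let $\pi\sigma(01\ol0)\ge a$ and $\pi\sigma(1\ol0)\le b$.
Again $\sigma$ is forced, so by Lemma~\ref{l:down} an element of $U$ is eventually periodic or has a tail $\sigma(\bv)$.
As $\pi\sigma(01\bt)\ge a$ for all~$\bt$, the word $01$ does not occur in~$\bv$, and $\bv$ is eventually constant.
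So all elements of $U$ are eventually periodic, and $U$ is countable.
\end{proof}

\section{The crossing points $\mu$}\label{s:mu}
Let $|p|$ be the length of a word $p$ and $|p|_1$ its number of ones.
Call $\bu\in\Sigma$ \emph{$\theta$-steered} if
\[
p1\sqsubset\bu\ \Longrightarrow\ |p|_1\le\theta|p|,\qquad p0\sqsubset\bu\ \Longrightarrow\ |p|_1\ge\theta|p|.
\]

\begin{lemma}\label{l:steer}
For $\sigma\in S^*M$, all elements of $\sigma(\Sigma)$ are $\theta$-steered with a common $\theta\in(0,1)$.
The same holds for the two limit words of a primitive $\bsigma\in S^\infty$.
\end{lemma}

\begin{proof}
Cutting the product $\sigma$ after its first $M$ can only enlarge $\sigma(\Sigma)$, so let $\sigma\in\{L,R\}^*M$.
We look for an additive weight $\ell$ on words, with $\ell(0)>0>\ell(1)$, such that in all $\bu\in\sigma(\Sigma)$ the prefixes followed by $1$ have weight $\ge0$ and those followed by $0$ have weight $\le0$.
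Then $\theta=\ell(0)/(\ell(0)-\ell(1))$ will do.

For $M$, take $\ell(0)=1$ and $\ell(1)=-1$.
Suppose that $\ell$ works for~$\sigma$, and let $\bu\in\sigma(\Sigma)$.
Along~$\bu$, the weight rises only from non-positive values, so it never exceeds $\ell(0)$.
Put $\ell'(0):=\ell(0)$ and $\ell'(1):=\ell(1)-\ell(0)$, so that $\ell'\circ L=\ell$.
A prefix $L(p)$ of $L(\bu)$, with $p\sqsubset\bu$, has the same weight and the same next letter as~$p$.
Any other prefix is $L(p)1$ with $p1\sqsubset\bu$; it is followed by $0$ and has weight $\ell(p1)-\ell(0)\le0$.
So $\ell'$ works for $L\sigma$, and $R\sigma$ is symmetric.

The limit words are the limits of $\sigma_{[n]}M(\ol0)$ and $\sigma_{[n]}M(\ol1)$.
They are thus $\theta$-steered for any accumulation point $\theta$ of the numbers found for $\sigma_{[n]}M$.
As they contain both letters infinitely often, $\theta\notin\{0,1\}$.
\end{proof}

\begin{lemma}\label{l:mu}
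Let $\bu\in0\Sigma$ and $\bv\in1\Sigma$ be $\theta$-steered, with $0<\theta<1$.
Then $\tg_\bv>1$, the number $\mu_{\bu,\bv}$ exists, and $g_\bu(q_0)-\tg_\bv(q_0)$ has the sign of $\mu_{\bu,\bv}-q_0$.
\end{lemma}

\begin{proof}
Being steered, $\bu$ starts with $01$, $\bv$ starts with $10$, and neither is eventually constant.
So $F_\bu$ and $\tF_\bv$ are infinite series with first terms $1/q_0$ and $1/q_1$.

Take two pairs of bases $q=(q_0,q_1)$ and $q'=(q_0',q_1')$ with $q_0<q_0'$.
For non-empty words~$p$,
\[
\log\frac{q'_p}{q_p}=|p|\,e\Big(\frac{|p|_1}{|p|}\Big),\qquad\text{where}\quad e(t):=(1-t)\log\frac{q_0'}{q_0}+t\log\frac{q_1'}{q_1}.
\]
The function $e$ is affine and $e(0)>0$.
If $e(\theta)\ge0$, then $e\ge0$ on $[0,\theta]$, and no term of $F_\bu$ increases when we pass from $q$ to~$q'$.
If $e(\theta)<0$, then $e<0$ on $[\theta,1]$, and every term of $\tF_\bv$ increases.
Keeping only the change in the first term, we get
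\begin{equation}\label{e:alt}
F_\bu(q)-F_\bu(q')\ge\frac1{q_0}-\frac1{q_0'}>0\quad\text{or}\quad\tF_\bv(q')-\tF_\bv(q)\ge\frac1{q_1'}-\frac1{q_1}>0.
\end{equation}
Hence $F_\bu=\tF_\bv=1$ holds for at most one pair of bases.

Steering also gives $F_\bu\le\sum_{n\ge1}q_0^{-(1-\theta)n}$ and $\tF_\bv\le\sum_{n\ge1}q_1^{-\theta n}$.
So there is $C>1$ with $F_\bu<1$ for $q_0\ge C$ and $\tF_\bv<1$ for $q_1\ge C$.
On the other hand, the first two terms show that $F_\bu>1$ if $q_1$ is fixed and $q_0$ is close to~$1$, and that $\tF_\bv>1$ if $q_0$ is fixed and $q_1$ is close to~$1$.
Thus $1<\tg_\bv<C$ everywhere, while $g_\bu>C$ near $1$ and $g_\bu=1$ on $[C,\infty)$.
The continuous function $g_\bu-\tg_\bv$ therefore passes from positive to negative values, and it vanishes at most once by~\eqref{e:alt}.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
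\emph{The formulas.}
By Lemma~\ref{l:steer}, Lemma~\ref{l:mu} applies to every pair of sequences in the statement.
The conditions on $q_0$ in the first two lines of \eqref{e:G} and of \eqref{e:K} therefore say that, at~$q_0$,
\begin{align*}
\tg_{\sigma(\ol1)}&\le g_{\sigma(\ol0)}\le\tg_{\sigma(1\ol0)},& g_{\sigma(\ol0)}&\le\tg_{\sigma(\ol1)}\le g_{\sigma(0\ol1)},\\
g_{\sigma(\ol0)}&\le\tg_{\sigma(1\ol0)}\le g_{\sigma(01\ol0)},& \tg_{\sigma(\ol1)}&\le g_{\sigma(0\ol1)}\le\tg_{\sigma(10\ol1)}.
\end{align*}
In these four cases, both bounds in \eqref{e:G1}, \eqref{e:G2}, \eqref{e:K1} and \eqref{e:K2} respectively equal the middle term.
For primitive~$\bsigma$, we apply \eqref{e:K1} to $\sigma_{[n]}M$ and let $n\to\infty$, which gives
\begin{equation}\label{e:lim}
\min\{g_{\bsigma(\ol0)},\tg_{\bsigma(\ol1)}\}\le\cK\le\max\{g_{\bsigma(\ol0)},\tg_{\bsigma(\ol1)}\}.
\end{equation}
If $\bsigma\in\{L,R\}^\infty$, then \eqref{e:G1} gives the same bounds for~$\cG$.
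They coincide at $\mu_{\bsigma(\ol0),\bsigma(\ol1)}$.
This proves all six lines.
The values exceed~$1$, because each upper bound involves some $\tg_\bv>1$.

\emph{The cases cover $(1,\infty)$.}
Fix $q_0>1$.
For $\rho\in S^*$, put
\[
A_\rho:=g_{\rho(01\ol0)}(q_0)-\tg_{\rho(1\ol0)}(q_0),\qquad B_\rho:=g_{\rho(0\ol1)}(q_0)-\tg_{\rho(10\ol1)}(q_0),
\]
and call $\rho$ \emph{active} if $A_\rho<0<B_\rho$.
The identity is active, since $g_{01\ol0}=\tg_{10\ol1}=1$ and $g_{0\ol1}(q_0)=\tg_{1\ol0}(q_0)=\frac{q_0}{q_0-1}$.
Starting from it, append factors on the right for as long as the product can be kept active.
Take the factors from $\{L,R\}$ for \eqref{e:G}, and from $S$ for \eqref{e:K}.

Suppose that this stops at~$\rho$, and let $\sigma=\rho M$.
Since $A_{\rho L}=A_\rho<0$ and $B_{\rho R}=B_\rho>0$, we have $B_{\rho L}\le0\le A_{\rho R}$.
By \eqref{e:id} and Lemma~\ref{l:mu}, this means that
\[
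\mu_{\sigma(\ol0),\sigma(1\ol0)}\le q_0\le\mu_{\sigma(0\ol1),\sigma(\ol1)},
\]
which suffices for \eqref{e:G}.
For \eqref{e:K}, we also know that $A_\sigma\ge0$ or $B_\sigma\le0$.
So $q_0\le\mu_{\sigma(01\ol0),\sigma(1\ol0)}$ or $q_0\ge\mu_{\sigma(0\ol1),\sigma(10\ol1)}$, as required.

Otherwise we obtain a sequence $\bsigma$ with all $\sigma_{[n]}$ active.
For active~$\rho$, \eqref{e:id} gives $B_{\rho L^n}\to A_\rho<0$ and $A_{\rho R^n}\to B_\rho>0$, so $\bsigma$ is primitive.
The negative numbers $A_{\sigma_{[n]}}$ and the positive numbers $B_{\sigma_{[n]}}$ then have the same limit $g_{\bsigma(\ol0)}(q_0)-\tg_{\bsigma(\ol1)}(q_0)$.
This limit is zero, so $q_0=\mu_{\bsigma(\ol0),\bsigma(\ol1)}$.
\end{proof}

The main theorem is now proved, and we turn to its companions.
None of its intervals is empty, because Lemmas~\ref{l:g} and~\ref{l:order} give $g_{\sigma(\ol0)}\le g_{\sigma(01\ol0)}\le g_{\sigma(0\ol1)}$ and $\tg_{\sigma(1\ol0)}\ge\tg_{\sigma(10\ol1)}\ge\tg_{\sigma(\ol1)}$.

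\begin{proposition}
Theorem~\ref{t:prop}~(i), (v) and (vi) hold.
\end{proposition}

\begin{proof}
We have just seen that, at each point, $\cG$ agrees with a lower and an upper bound that are continuous and valid everywhere.
So $\cG$ is continuous.
As $F_\bu$ and $\tF_\bv$ are non-increasing in each base, \eqref{e:U} shows that $U_{q_0,q_1}$ grows with each base.
Hence $\cG$ is non-increasing, and its graph is the boundary in $(1,\infty)^2$ of the set where $U_{q_0,q_1}$ is not trivial.
That set is symmetric, so $\cG$ is an involution, and thus strictly decreasing.
The same reasoning applies to~$\cK$.

If $\bu\in U$ is not constant and starts with~$i$, then the distinct sequences $i^k\bu$ lie in $U$ by \eqref{e:U} and \eqref{e:order}.
This gives~(v).
If $q_1>\cK(q_0)$, then $q_1$ exceeds an upper bound in \eqref{e:K1} or \eqref{e:K2}, so $\sigma(\Sigma)\subseteq U$ for some $\sigma\in S^*$.
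The entropy is then at least $(\log2)/|\sigma(01)|$.
The compact set $\pi\sigma(\Sigma)$ is the disjoint union of its images under the similarities $\phi_{\sigma(0)}$ and $\phi_{\sigma(1)}$.
Its dimension is therefore the root $s>0$ of $q_{\sigma(0)}^{-s}+q_{\sigma(1)}^{-s}=1$; see \cite[Theorem~9.3]{Fal2003}.
\end{proof}

The hyperbola $D=\frac12$ turns out to be the locus where the length of the hole equals the constant $\phi_{10}-\phi_{01}$.
For the doubling map, products like those generated by \eqref{e:delta} below appear in~\cite{GleSid2015}.
For the outer bounds on~$D$, we use the same periodic words as \cite[Proposition~5.4]{KSZ}.

\begin{proposition}
Theorem~\ref{t:prop}~(ii), (iii) and Theorem~\ref{t:crit}~(i) hold.
\end{proposition}

\begin{proof}
For $\rho\in S^*$, the affine maps $\phi_{\rho(10)}$ and $\phi_{\rho(01)}$ have equal slopes, so their difference is a constant~$\delta_\rho$.
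For the identity it is $\delta:=\frac{q_0-1}{q_0q_1}$, and $(b-a)/\delta=(1-D)/D$.
Replacing $\rho$ by $\rho L$ or $\rho R$ appends a common word to $\rho(01)$ and $\rho(10)$.
Replacing it by $\rho M$ concatenates these two words in both orders.
Hence
\begin{equation}\label{e:delta}
\delta_{\rho L}=\delta_{\rho R}=\delta_\rho,\qquad\delta_{\rho M}=(1-1/q_{\rho(01)})\,\delta_\rho.
\end{equation}
So $0<\delta_\rho\le\delta$, with equality exactly for $\rho\in\{L,R\}^*$.
For $\sigma=\rho M$, we have $\pi\sigma(1\ol0)-\pi\sigma(\ol0)=\delta_\rho$.

Let $q_1$ be given by the first line of \eqref{e:G}.
Then $\pi\sigma(\ol0)=a$ and $\pi\sigma(1\ol0)\le b$, so $b-a\ge\delta$.
For the first line of \eqref{e:K}, we have $\pi\sigma(\ol0)\le a$ and $\pi\sigma(1\ol0)=b$, so $b-a\le\delta_\rho\le\delta$.
In both cases, $b-a=\delta$ exactly when $\rho\in\{L,R\}^*$ and $q_0=\mu_{\sigma(\ol0),\sigma(1\ol0)}$.
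The second lines are symmetric.
In the third lines, $b-a=\lim\delta_{\sigma_{[n]}}\le\delta$, with equality exactly when $\bsigma\in\{L,R\}^\infty$.
Thus $D\le\frac12$ on the graph of $\cG$ and $D\ge\frac12$ on the graph of~$\cK$, and each equality is equivalent to $q_0\in E\cup P_0$.

For the outer bounds we may assume that $q_0\notin P_0$, and that $i=0$ because $\cG$ and $\cK$ are involutions.
For $\sigma\in\{L,R\}^*M$, the above shows that $\sigma(0)=01w$ and $\sigma(1)=10w$ for a word~$w$.
Put
\[
x:=(q_1-1)\,\pi(\ol{w10}),\qquad y:=(q_1-1)\,\pi(\ol{w01}).
\]
Corresponding non-zero terms of these two series are equal if they come from~$w$, and have ratio $q_0$ otherwise.
So $x\le q_0y$, with equality exactly when $w=0^k$, that is, $\sigma=L^kM$ with $k\ge0$.
Note also that $\pi(01\bt)-a$ has the sign of $(q_1-1)\pi(\bt)-D$, and $\pi(10\bt)-b$ has the sign of $(q_1-1)\pi(\bt)-(1-D)$.

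Let $q_1=\cG(q_0)$, with $\sigma$ as in \eqref{e:G}.
From $\pi\sigma(\ol0)\le a$ and $\pi\sigma(\ol1)\ge b$ we get
\[
1-D\le x\le q_0y\le q_0D,
\]
so $D\ge\frac1{q_0+1}$.
Equality holds exactly when $\sigma=L^kM$ and $q_0=\mu_{\sigma(\ol0),\sigma(\ol1)}$.
At that point, $y=D$ gives $q_1=q_0^{-k}/(q_0-1)$, and $D=\frac1{q_0+1}$ gives $q_1=q_0^2/(q_0^2-1)$.
So this $\mu$ is the unique root $q_0>1$ of $q_0^{k+2}=q_0+1$.

Let $q_1=\cK(q_0)$, and let $\sigma$ be the product or sequence in \eqref{e:K}, cut after its first~$M$.
The lower bound attained by $q_1$ gives $\pi\sigma(0\bu)\ge a$ and $\pi\sigma(1\bv)\le b$ for some $(\bu,\bv)\ne(\ol1,\ol0)$.
As $\phi_{\sigma(1)}=\phi_{\sigma(0)}+\delta$, changing zeros into ones strictly increases $\pi\sigma$.
So $\pi\sigma(0\ol1)\ge a$ and $\pi\sigma(1\ol0)\le b$, not both with equality.
Hence $D\le x\le q_0y\le q_0(1-D)$ with a strict inequality somewhere, and $D<\frac{q_0}{q_0+1}$.
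\end{proof}

\begin{proposition}
Theorem~\ref{t:crit}~(ii) and (iii) hold.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:bounds}, $U_{q_0,\cG(q_0)}$ is trivial on the intervals in \eqref{e:G}, which contain~$E$, and $U_{q_0,\cK(q_0)}$ is countable on the intervals in \eqref{e:K}.
The latter set is infinite whenever $\cK(q_0)>\cG(q_0)$.
In view of Theorem~\ref{t:crit}~(i), it remains to show that $U$ is uncountable of entropy zero when $q_0=\mu_{\bsigma(\ol0),\bsigma(\ol1)}\in P$ and $q_1=\cK(q_0)$.
The limit words then have the values $a$ and~$b$, and $a<b$ because $D<1$.

Every $\sigma_{[n]}$ is forced.
By Lemma~\ref{l:down}, each element of $U$ can be written as
\[
w_0\,\sigma_{[1]}(w_1)\cdots\sigma_{[n-1]}(w_{n-1})\,\sigma_{[n]}(\bv),
\]
where each $w_j$ is a power of a letter, and the expression stops early if some $w_j$ is infinite.
With $m:=\min_i|\sigma_{[n]}(i)|$, this leaves at most $(2N+1)^n\,2^{N/m+1}$ prefixes of length~$N$.
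As $U$ is shift-invariant, its entropy is at most $(\log2)/m$, which tends to $0$ as $n\to\infty$.

Write $\bu:=\bsigma(\ol0)=\sigma_{[n]}(\bu_n)$, where $\bu_n\in0\Sigma$ is a limit word of $(\sigma_k)_{k>n}$.
No $\bu_n$ is eventually constant, so $\bu_n=\sigma_{n+1}(\bu_{n+1})$ differs from $\ol{01}=L(0\ol1)=M(\ol0)=R(\ol0)$.
Hence $\bu_n$ contains both $i0$ and $i1$ for some letter~$i$, and $\bu$ contains both $\sigma_{[n]}(i)0$ and $\sigma_{[n]}(i)1$.
Thus $\bu$ is not eventually periodic.
Each of its prefixes $\sigma_{[n]}(0)$ occurs in it infinitely often.
The closure $X$ of its set of tails is therefore perfect, hence uncountable.

Letting $n\to\infty$ in \eqref{e:gap} for $\sigma_{[n]}$ gives $\pi\le a$ on $X\cap0\Sigma$ and $\pi\ge b$ on $X\cap1\Sigma$.
So $\pi$ is injective on the shift-invariant set~$X$, and at most two elements of $X$ have their value in~$H$.
Only countably many sequences end with one of these, and all other elements of $X$ lie in~$U$.
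\end{proof}

The last proof covers $P$ by polynomially many exponentially small sets, as is done for Sturmian parameters in \cite{BakSte2017,KSZ}.

\begin{proposition}\label{p:dim}
For $N\ge2$, the pairs of limit words of primitive sequences have at most $N^4$ different pairs of prefixes of length~$N$.
Theorem~\ref{t:crit}~(iv) and Theorem~\ref{t:prop}~(iv) hold.
\end{proposition}

\begin{proof}
To a primitive $\bsigma$, assign the first $\rho=\sigma_{[n]}$ with $|\rho(01)|\ge N$.
It determines the first $N$ letters of both limit words.
Appending a factor at most doubles $|\rho(01)|$, so $|\rho(01)|<2N$, and
\[
W(\rho):=\big(|\rho(0)|\,|\rho(1)|\big)^{-2}>N^{-4}.
\]
For any $\sigma\in S^*$, with $t:=|\sigma(0)|/|\sigma(01)|$, we have
\[
W(\sigma L)+W(\sigma M)+W(\sigma R)=\big((1-t)^2+t^2(1-t)^2+t^2\big)\,W(\sigma)\le W(\sigma).
\]
No assigned product is a proper initial part of another.
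Their total weight is thus at most $W(\mathrm{id})=1$, so there are at most $N^4$ of them.

Fix a compact interval $J\subset(1,\infty)$, and let $c>1$ be the minimum of $J\cup\cK(J)$.
The implied constants below depend only on~$J$.
Let $q_0<q_0'$ in $P\cap J$ come from sequences with the same~$\rho$.
Put $q_1:=\cK(q_0)$ and $q_1':=\cK(q_0')$, and let $\bu,\bv$ be the limit words for~$q_0$.
Then $F_\bu$ and $\tF_\bv$ equal $1$ at $(q_0,q_1)$ and $1+O(c^{-N})$ at $(q_0',q_1')$.
By \eqref{e:alt}, one of $|q_0'-q_0|$ and $|q_1'-q_1|$ is $O(c^{-N})$.
If it is the second, then we also have
\[
1/q_0-1/q_0'\le F_\bu(q_0,q_1)-F_\bu(q_0',q_1)=O(c^{-N}),
\]
because $F_\bu$ is Lipschitz on $J\times\cK(J)$, uniformly in~$\bu$.
So, for every~$N$, the set $P\cap J$ is covered by $N^4$ sets of diameter $O(c^{-N})$.
Hence $P$ has Hausdorff dimension zero, and so does $E\cup P_0$.
\end{proof}

\section{Open problems}
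Two questions from~\cite{KSZ} remain open in the following form.
\begin{enumerate}[\upshape(i)]
\item By Proposition~\ref{p:dim}, the number of prefixes of length $N$ of limit words is polynomially bounded. What is its exact order of growth?
\item With three or more digits there are several holes. Can the critical bases still be located by means of invariant intervals?
\end{enumerate}

\end{document}
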